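\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\D{\mathbb{D}}
\def\G{\Gamma}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Area}{Area}

\title{The $4\pi$ conjecture for curves with one hidden arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $4\pi$ conjecture of Meeks, Yau and Nitsche asserts that a Jordan curve in $\R^3$ of total curvature at most $4\pi$ bounds exactly one orientable minimal surface, an embedded disk. Meeks and Yau proved it for curves on the boundary of a convex set. We prove it for smooth curves that leave the boundary of their convex hull along one arc, provided that the total curvature is less than $4\pi$ when that arc is counted three times. We also exclude positive genus when there are corners at the ends of the arc, and these corners are counted only once. In particular, if an arc on a strictly convex surface and the chord joining its ends form a curve of total curvature less than $4\pi$, then every orientable minimal surface spanning this curve is an embedded disk.
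\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05, 49Q20.

\noindent{\it Key words and phrases:} Minimal surface, Plateau problem, total curvature, least area disk, infinite cyclic cover, monotonicity formula.

\section{Introduction}

In this paper we show that certain Jordan curves in $\R^3$ which pass through the interior of their convex hulls bound no orientable minimal surface of positive genus. Nitsche~\cite{ni} proved that an analytic Jordan curve of total curvature at most $4\pi$ bounds only one minimal disk. Meeks and Yau~\cite{my} showed that if such a curve lies on the boundary of a convex set, then it bounds no other compact minimal surface. The {\em $4\pi$ conjecture} states that the convexity hypothesis can be dropped for orientable surfaces; see the survey~\cite{mp}. Ekholm, White and Wienholtz~\cite{eww} proved that all of the surfaces in question are embedded, and they found curves of total curvature less than $4\pi$ that bound minimal M\"obius strips. For a recent version of Nitsche's theorem in curved spaces, see~\cite{alls}.

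By an {\em orientable minimal surface spanning} a Jordan curve $\G$ we mean a continuous map of a compact connected bordered Riemann surface into $\R^3$ which is conformal and harmonic in the interior, has finite area, and takes the boundary homeomorphically onto $\G$. We write $\kappa(\gamma)$ for the total curvature of a piecewise smooth curve $\gamma$, including the exterior angles at its corners. Smooth means $C^\infty$ and regular.

\begin{definition}\label{def:exp}
A smooth compact subarc $K$ of a Jordan curve $\G$ is {\em exposed} if there is a smooth unit vector field $\eta$ along $K$ such that
\[
\langle x-p,\eta(p)\rangle<0\qquad\text{for all }p\in K\text{ and }x\in\G-\{p\}.
\]
The closure $\beta$ of $\G-K$ is then called the {\em hidden arc}. No condition is placed on the position of $\beta$ in the convex hull of $\G$.
\end{definition}

Our first theorem deals with smooth curves.

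\begin{theorem}\label{thm:smooth}
Let $\G$ be a smooth Jordan curve in $\R^3$ with an exposed arc $K$ and hidden arc $\beta$. If
\begin{equation}\label{eq:hyp}
\kappa(\G)+2\kappa(\beta)<4\pi,
\end{equation}
then exactly one orientable minimal surface spans $\G$, and it is an embedded disk.
\end{theorem}

In the second theorem the hidden arc may leave $K$ at an angle. The exterior angles at the ends of $\beta$ contribute to $\kappa(\G)$ but not to $\kappa(\beta)$, so this case does not follow from Theorem~\ref{thm:smooth} by rounding the corners.

\begin{theorem}\label{thm:corner}
Let $\G$ be a Jordan curve in $\R^3$ with an exposed arc $K$ and a smooth hidden arc $\beta$. Suppose that at each end point of $K$, the curve $\G$ either is smooth or has a corner of angle in $(0,\pi)$. If \eqref{eq:hyp} holds, then every orientable minimal surface spanning $\G$ is an embedded disk.
\end{theorem}

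When $\beta$ is straight, the constant in \eqref{eq:hyp} is the conjectured one.

\begin{corollary}\label{cor:chord}
Let $K$ be a smooth simple arc on the boundary of a smooth, strictly convex body, and let $\G$ be the union of $K$ and the segment joining its end points. If $\kappa(\G)<4\pi$, then every orientable minimal surface spanning $\G$ is an embedded disk.
\end{corollary}

By Remark~\ref{rem:ex}, every value in $(2\pi,4\pi)$ is the total curvature of such a curve whose chord passes through the interior of its convex hull. These results fall short of the full conjecture, which we do not settle for curves that fail~\eqref{eq:hyp}.

As in~\cite{my}, we use a given surface $M$ as a barrier and look for a least area disk on each side of it. There are two difficulties when $\G$ has a hidden arc. First, $\G$ need not be contractible in the complement of $M$. We therefore work in the infinite cyclic cover of the complement of $\G$. Covering spaces were used for soap films by Brakke~\cite{br}, and this particular cover was used to compare Seifert surfaces by Kakimizu~\cite{ka}. Second, a least area disk can catch on the hidden arc and fail to be minimal there, as happens in the examples of Almgren and Thurston~\cite{at}. We bound the force that the extra sheets exert on $\G$ by their number, and then rule them out with the monotonicity formula of~\cite{eww}. At a corner this estimate is too weak, and we replace it by a limit and blow-up argument.

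\section{Preliminaries.}

We fix the following notation.
\begin{itemize}
\item $\B(x,r)$ is the open ball in $\R^3$ with center $x$ and radius $r$, and $\D$ is the open unit disk.
\item $E(X)=\frac12\int|\nabla X|^2$ is the energy of a map $X$. Thus $\Area(X)\le E(X)$, with equality exactly when $X$ is weakly conformal.
\item For a $2$-varifold $V$, $\|V\|$ is its area measure, $\delta V$ is its first variation, and $\theta_V(x)=\lim_{r\to0}\|V\|(\B(x,r))/\pi r^2$ is its density.
\item For a curve $\gamma$ and $x\in\R^3$, $\omega_x$ is the measure $|(y-x)^\perp|\,|y-x|^{-2}\,ds(y)$ on $\gamma$, where $\perp$ denotes the component normal to $\gamma$. Thus $\omega_x(\gamma)$ is the length of the radial projection of $\gamma$ to the unit sphere about $x$.
\end{itemize}

Recall that a closed curve has total curvature at least $2\pi$, and that it is unknotted if its total curvature is less than $4\pi$~\cite{mi}. We will use the next two theorems. The first is due to Nitsche~\cite{ni} for analytic curves; see~\cite{lj} for the smooth case.

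\begin{theorem}\label{thm:ni}
A smooth Jordan curve of total curvature less than $4\pi$ bounds exactly one minimal disk.
\end{theorem}

\begin{theorem}[Ekholm, White and Wienholtz~\cite{eww}]\label{thm:eww}
A minimal surface spanning a piecewise smooth Jordan curve of total curvature less than $4\pi$ is embedded up to and including the boundary. Away from the corners, it is a smooth surface with boundary and has no branch points.
\end{theorem}

We solve the Plateau problem by means of the following special case of the existence and regularity theorems of Lytchak and Wenger~\cite{lw}. In their terminology, $Y$ admits a local quadratic isoperimetric inequality because it is a compact Lipschitz manifold, and it has property (ET) because $\Pi$ preserves lengths.

\begin{theorem}\label{thm:lw}
Let $Y$ be a compact length space which is a Lipschitz manifold with boundary, and let $\Pi\colon Y\to\R^3$ preserve the lengths of curves. Let $\G_0\subset Y$ be a contractible rectifiable Jordan curve. Among the maps $u\in W^{1,2}(\D,Y)$ whose trace is a weakly monotone parametrization of $\G_0$, there is one which minimizes $\Area(\Pi\circ u)$, is continuous on $\overline\D$, and for which $\Pi\circ u$ is weakly conformal.
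\end{theorem}

The next two lemmas are versions of estimates in~\cite{eww}. We include their short proofs.

\begin{lemma}\label{lem:vis}
Let $\gamma$ be a smooth simple arc and $\G$ a smooth Jordan curve.
\begin{enumerate}
\item $\omega_x(\gamma)\le\kappa(\gamma)+\pi$ for every $x$, and $\omega_x(\gamma)\le\kappa(\gamma)$ if $x\in\gamma$.
\item $\omega_x(\G)\le\kappa(\G)$ for every $x$, and $\omega_x(\G)\le\kappa(\G)-\pi$ if $x\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y(s)$ be an arc length parametrization, and let $\alpha\in[0,\pi]$ be the angle between $y'$ and $y-x$. Differentiating $\cos\alpha$ gives
\[
\frac{\sin\alpha}{|y-x|}\le|y''|-\alpha'
\]
almost everywhere. The left-hand side is the density of $\omega_x$. Moreover, $\alpha$ tends to $0$ where the curve leaves $x$ and to $\pi$ where it arrives at $x$. All four inequalities follow by integration.
\end{proof}

Let $\G$ be piecewise smooth. We say that a compactly supported varifold $V$ of finite mass has {\em boundary force $f$} if $f$ is a bounded normal vector field along $\G$ and $\delta V(\xi)=\int_\G\langle\xi,f\rangle\,ds$ for every smooth vector field $\xi$ on $\R^3$.

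\begin{lemma}\label{lem:mon}
If $V$ has boundary force $f$, then for $x\in\R^3$ and $0<\sigma<r\le\infty$,
\begin{equation}\label{eq:mon}
\frac{2\|V\|(\B(x,\sigma))}{\sigma^2}\le\frac{2\|V\|(\B(x,r))}{r^2}+\int_{\G\cap\B(x,r)}|f|\,d\omega_x.
\end{equation}
In particular,
\begin{equation}\label{eq:dens}
2\pi\,\theta_V(x)\le\int_\G|f|\,d\omega_x.
\end{equation}
\end{lemma}

\begin{proof}
Apply the first variation formula to
\[
\xi(y)=\big(\max\{|y-x|,\sigma\}^{-2}-r^{-2}\big)^+(y-x).
\]
The divergence of $\xi$ along any plane equals $2\sigma^{-2}-2r^{-2}$ in $\B(x,\sigma)$, and it is at least $-2r^{-2}$ in the rest of $\B(x,r)$.
\end{proof}

\begin{definition}
Let $\G$ be a smooth Jordan curve. An integer rectifiable $2$-varifold $V$ with compact support and finite mass {\em spans} $\G$ if it is stationary in $\R^3-\G$ and its associated flat chain modulo $2$ has boundary $\G$.
\end{definition}

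The following facts are derived in the Appendix from results of Allard and White.

\begin{proposition}\label{prop:var}
Suppose that $V$ spans a smooth Jordan curve $\G$. Then $\theta_V$ exists and is bounded on $\G$, and the following hold.
\begin{enumerate}
\item $V$ has a boundary force $f$, and $|f|\le2\theta_V$ almost everywhere on $\G$.
\item $2\theta_V$ is an odd integer almost everywhere on $\G$.
\item If $\theta_V=\frac12$ almost everywhere on $\G$ and $\kappa(\G)<4\pi$, then $V$ is a smooth, compact, embedded minimal surface with boundary $\G$ and multiplicity one.
\end{enumerate}
\end{proposition}

For such a varifold we define $k(V)$ to be the essential supremum of $\theta_V-\frac12$ on $\G$. By item~2, $k(V)$ is a non-negative integer, and it is attained on a set of positive length.

\section{The proof of Theorem~\ref{thm:smooth}.}

Most of this section is devoted to the next proposition. It does not assume~\eqref{eq:hyp}, and it will be used again in Section~\ref{sec:corner}.

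\begin{proposition}\label{prop:main}
Let $\G$ be a smooth Jordan curve with $\kappa(\G)<4\pi$ and with an exposed arc $K$. Suppose that $\G$ is spanned by an orientable minimal surface $M$ which is not a disk. Then there is a varifold $V$ that spans $\G$, is supported in the convex hull of $\G$, has density $\frac12$ on $\Int K$, and satisfies $k(V)\ge1$.
\end{proposition}

By Theorem~\ref{thm:eww}, $M$ is smoothly embedded. It lies in the convex hull $C$ of $\G$. Choose a positive side of $M$, and a closed ball $B$ containing $C$ in its interior. Let $P\colon\R^3\to C$ be the nearest point projection, and set
\[
F=\{p+t\eta(p)\mid p\in K,\ t\ge0\}.
\]
We have $P(p+t\eta(p))=p$. If $T$ is the unit tangent of $K$, then Definition~\ref{def:exp} gives $\langle\eta,T\rangle=0$ and $\langle\eta',T\rangle=-\langle\eta,T'\rangle\ge0$. Hence $F$ is a smoothly embedded half-strip with $F\cap C=K$. It meets $M$ along $K$ at an angle of at least $\pi/2$, and it is transverse to $\partial B$.

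Let $A=\Int B-(\G\cup F)$. The complement of $A$ in $S^3=\R^3\cup\{\infty\}$ collapses to $\G$: first collapse the ball $S^3-\Int B$ to the arc $F\cap\partial B$, and then collapse $F\cap B$ to $K$. Since $\G$ is unknotted, $\pi_1(A)$ is infinite cyclic, and the intersection number with $M$ identifies it with $\mathbb Z$. The universal cover of $A$ is therefore an infinite chain of copies of $A$ cut along $M$.

Let $W$ be the completion of $A-M$ in its path metric. The boundary of $W$ contains two copies $M^+$ and $M^-$ of $M$, one for each side. They meet along the hidden arc $\beta$, while $F$ separates their two copies $K^+$ and $K^-$ of $K$. The rest of $\partial W$ consists of the two copies of $F\cap B$, joined along their lateral edges, and the sphere $\partial B$ slit along an arc. These pieces form a disk with boundary $K^+\cup K^-$. Thus
\begin{equation}\label{eq:hom}
\partial M^+\text{ and }\partial M^-\text{ are homotopic in }W.
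\end{equation}

Take copies $W_0,\dots,W_{2m-1}$ of $W$. For $0<j<2m$, glue $M^-\subset W_{j-1}$ to $M^+\subset W_j$ and call the resulting surface $M_j$. Let $M_0\subset W_0$ and $M_{2m}\subset W_{2m-1}$ be the two remaining copies of $M$, and write $\G_j=\partial M_j=K_j\cup\beta$. Denote the resulting length space by $Y$, and its natural projection by $\Pi\colon Y\to B$. The map $\Pi$ preserves lengths. Since $M$, $F$ and $\partial B$ meet at non-zero angles, $Y$ is a compact Lipschitz manifold with boundary. Along $\beta$ its boundary has an edge of angle $4\pi m$.

A closed curve in $\Int M$ parallel to $\G$ lifts to the universal cover of $A$, where it contracts within finitely many copies of $A$ cut along $M$. Hence, for $m$ large, $\G_m$ is contractible in $Y$. By~\eqref{eq:hom}, so is $\G_0$. Fix such an $m$, let $u\colon\overline\D\to Y$ be the map given by Theorem~\ref{thm:lw} for $\G_0$, and put $X=\Pi\circ u$. Since $X$ is weakly conformal, $u$ minimizes energy as well as area.

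\begin{claim}
We may assume that $X(\overline\D)\subset C$.
\end{claim}

\begin{proof}
For $0\le t<1$, the map $x\mapsto(1-t)x+tP(x)$ is a $1$-Lipschitz homeomorphism of $\R^3$. It fixes $C$ pointwise, preserves $F$, and takes $\Int B$ into itself. It therefore induces a $1$-Lipschitz map of $Y$ that fixes each $M_j$. As $t\to1$, these maps converge uniformly to a $1$-Lipschitz map $\rho\colon Y\to\Pi^{-1}(C)$. For $X'=\Pi\circ\rho\circ u$ we have
\[
E(X')\le E(X)=\Area(X)\le\Area(X')\le E(X').
\]
So $\rho\circ u$ is also a weakly conformal minimizer, and we replace $u$ by it.
\end{proof}

\begin{claim}\label{cl:harm}
$X$ is harmonic on the open set $U=\D-X^{-1}(\G)$.
\end{claim}

\begin{proof}
Let $z\in U$, let $\Delta$ be a small disk about $z$, and let $h$ be the harmonic map that agrees with $X$ on $\partial\Delta$. If $u(z)\notin M_0\cup M_{2m}$, then $\Pi$ identifies a neighborhood of $u(z)$ with a Euclidean ball. Then $h$ is a competitor, and $X=h$ on $\Delta$.

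Otherwise, $\Pi$ identifies a neighborhood of $u(z)$ with the part of a ball on one side of $M$. Translates of a small piece of $M$ foliate a neighborhood of $X(z)$, and their unit normal field $N$ is divergence free. Define a Lipschitz retraction $R$ onto the given side by moving the points on the other side to $M$ along the flow lines of $N$. The form $\iota_N\mathrm{vol}$ is closed and annihilates $N$, so on that other side it is the pull-back by $R$ of the area form of $M$. Hence $R$ does not increase area. It follows that
\[
E(X|_\Delta)=\Area(X|_\Delta)\le\Area(R\circ h)\le\Area(h)\le E(h),
\]
and again $X=h$ on $\Delta$.
\end{proof}

\begin{claim}\label{cl:K}
Each $p\in\Int K$ has exactly one preimage under $X$. This preimage lies in $\partial\D$, and near it $X$ is a smooth embedding of a half-disk into the part of $C$ on the closed positive side of $M$.
\end{claim}

\begin{proof}
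The function $a(x)=\langle p-x,\eta(p)\rangle$ is non-negative on $C$ and vanishes there only at $p$. By the Hopf lemma, its derivative along the inward conormal of $M$ at $p$ is positive. Extend $M$ smoothly across $\G$ near $p$, and let $b$ be the signed distance to the extension, positive on the positive side. Then $\nabla a$ and $\nabla b$ are linearly independent at $p$.

Let $Q$ be the convex set of points $x$ near $p$ such that $\langle x-q,\eta(q)\rangle\le0$ for all $q\in K$ near $p$. Near $p$, the set $Q$ contains $C$, meets $F$ only in $K$, and meets $\{b=0\}$ only in $M$.

Suppose that $X(z)=p$ for some $z\in\D$, so that $u(z)\in K_j$ for some $j$. Define a set $Q'$ and a function $\psi$ as follows.
\begin{itemize}
\item If $0<j<2m$, let $Q'=Q$ and $\psi=a$.
\item If $j=0$, let $Q'=Q\cap\{b\ge0\}$ and $\psi=a+b-\Lambda(a^2+b^2)$.
\item If $j=2m$, proceed as for $j=0$ with $-b$ in place of $b$.
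\end{itemize}
The set $Q'$ lifts to $Y$ near $u(z)$, and $u$ takes values in this lift near $z$. Since $da^2+db^2$ has rank two, we can choose $\Lambda$ so large that, near $p$, the Hessian of $\psi$ has non-positive trace on every plane. Close to $p$ we also have $\psi\ge a/2$ on $Q'$, and $\nabla\psi$ points into $Q'$.

Thus $X+\varepsilon\varphi\,\nabla\psi(X)$ is a competitor for small $\varepsilon>0$, whenever $\varphi\ge0$ is smooth and supported near $z$. Differentiating its energy gives
\[
0\le\int_\D\langle\nabla\varphi,\nabla(\psi\circ X)\rangle+\int_\D\varphi\sum_{i=1}^2\nabla^2\psi(\partial_iX,\partial_iX).
\]
The second integral is non-positive by conformality, so $\psi\circ X$ is superharmonic near $z$. It attains its minimum at $z$, and therefore $X\equiv p$ near $z$. This shows that $X^{-1}(p)\cap\D$ is open and closed in $\D$. Since $X$ is not constant, this set is empty.

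Now let $z\in\partial\D$ with $X(z)=p$. By what we have just proved and by Claim~\ref{cl:harm}, $X$ is conformal and harmonic at the points of $\D$ near $z$. The local boundary regularity theorem for minimal surfaces~\cite[Section~2.3]{dht} shows that $X$ is smooth up to $\partial\D$ near $z$. The Hopf lemma applied to $a\circ X$ gives $dX(z)\ne0$, so $X$ is an embedding near $z$. As $X|_{\partial\D}$ is weakly monotone, $z$ is the only preimage of $p$. Finally, $u(z)\in K_0$, and so $b\circ X\ge0$ near $z$.
\end{proof}

Let $V^+$ be the varifold obtained by pushing $U$ forward by $X$, with multiplicities. By Claim~\ref{cl:harm} it is integer rectifiable and stationary in $\R^3-\G$. The Jacobian of $X$ vanishes almost everywhere on $X^{-1}(\G)$. Hence the multiplicities of $V^+$ agree modulo $2$ with those of the current $X_\#[\D]$, whose boundary is $\G$. Thus $V^+$ spans $\G$. It is supported in $C$, and by Claim~\ref{cl:K} it has density $\frac12$ on $\Int K$. Exchanging the two sides of $M$ produces a second varifold $V^-$ with the same properties.

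\begin{claim}\label{cl:stick}
Either $k(V^+)\ge1$ or $k(V^-)\ge1$.
\end{claim}

\begin{proof}
Suppose that $k(V^+)=k(V^-)=0$. By item~3 of Proposition~\ref{prop:var}, the varifolds $V^\pm$ are smooth embedded minimal surfaces $S^\pm$ with boundary $\G$ and multiplicity one. They are connected, since $\R^3$ contains no closed minimal surface.

The map $X$ is not constant on any component of $U$, because it sends the boundary of that component into $\G$. So $X\colon U\to S^+-\G$ is a proper branched covering, and its degree is the multiplicity of $V^+$, which is one. Therefore $S^+-\G$ is homeomorphic to a planar domain, and $S^+$ is a disk. The same holds for $S^-$.

Theorem~\ref{thm:ni} now gives $S^+=S^-$. By Claim~\ref{cl:K}, near a point of $\Int K$ this disk lies in $C$ and on both closed sides of $M$, so it coincides with $M$ there. Analytic continuation gives $M=S^+$, contrary to the assumption that $M$ is not a disk.
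\end{proof}

Claim~\ref{cl:stick} completes the proof of Proposition~\ref{prop:main}.

We now assume~\eqref{eq:hyp} and prove Theorem~\ref{thm:smooth}. Since $\kappa(\G)\ge2\pi$, we have $\kappa(\beta)<\pi$. By Theorems~\ref{thm:ni} and~\ref{thm:eww}, it is enough to show that every orientable minimal surface spanning $\G$ is a disk. If one is not, let $V$ be given by Proposition~\ref{prop:main} and put $k=k(V)\ge1$. There is a point $x\in\beta$ with $\theta_V(x)=k+\frac12$. By item~1 of Proposition~\ref{prop:var}, the boundary force satisfies $|f|\le1$ on $K$ and $|f|\le2k+1$ on $\beta$. From~\eqref{eq:dens} and Lemma~\ref{lem:vis} we obtain
\[
(2k+1)\pi\le\omega_x(\G)+2k\,\omega_x(\beta)\le\kappa(\G)-\pi+2k\,\kappa(\beta).
\]
Together with~\eqref{eq:hyp}, this gives
\[
2k\,(\pi-\kappa(\beta))\le\kappa(\G)-2\pi<2\,(\pi-\kappa(\beta)).
\]
Hence $k<1$. This contradiction proves Theorem~\ref{thm:smooth}.

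\section{The proof of Theorem~\ref{thm:corner}.}\label{sec:corner}

Let $\G=K\cup\beta$ be as in Theorem~\ref{thm:corner}, with convex hull $C$. At a corner $v$, let $e_1$ and $e_2$ be the unit tangent vectors of the two arcs leaving $v$. Let $\phi_v\in(0,\pi)$ be the angle between them, and let $\Sigma_v$ be the convex planar sector that they bound.

\begin{claim}\label{cl:cone}
Let $V$ be an integer rectifiable varifold supported in $C$, with a boundary force $f$ along $\G$ such that $|f|\le1$. Then every tangent cone of $V$ at a corner $v$ is either zero or $\Sigma_v$ with multiplicity one. In particular, $2\pi\theta_V(v)\le\phi_v$.
\end{claim}

\begin{proof}
Since $\omega_v(\G\cap\B(v,r))\to0$ as $r\to0$, Lemma~\ref{lem:mon} shows that $\theta_V(v)$ exists. By Allard's compactness theorem~\cite{al1} and the equality case of the monotonicity formula, the blow-ups of $V$ at $v$ subconverge to integer rectifiable cones. Such a cone is stationary away from the rays through $e_1$ and $e_2$, and its boundary force along these rays has norm at most one.

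Consider the compact set consisting of $e_1$, $e_2$ and the directions from $v$ to the other points of $\G$. Each of its elements has non-positive inner product with $\eta(v)$, and only $e_1$ and $e_2$ can give zero. For small $\varepsilon>0$, each of them therefore has negative inner product with $\eta(v)-\varepsilon(e_1+e_2)$. So the link of the cone is compactly contained in an open hemisphere. This link is stationary away from $e_1$ and $e_2$, and by the convex hull property it lies in the geodesic segment joining them.

The cone is thus supported in $\Sigma_v$. By the constancy theorem its multiplicity is a constant integer, and the bound on the force shows that this integer is $0$ or $1$.
\end{proof}

Let $M$ be an orientable minimal surface spanning $\G$. By Theorem~\ref{thm:eww} it is embedded. Suppose that it is not a disk.

\begin{claim}\label{cl:round}
There are smooth compact subsurfaces $M_n\subset M$, homeomorphic to $M$, whose boundaries $\G_n$ are obtained from $\G$ by replacing a subarc around each corner $v$ with a smooth arc. These new arcs shrink to $v$, their lengths tend to zero, and their total curvatures tend to $\pi-\phi_v$. In particular, $\kappa(\G_n)\to\kappa(\G)$.
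\end{claim}

\begin{proof}
By the Courant--Lebesgue lemma, each corner can be cut off from $M$ by arbitrarily short arcs. The divergence theorem then shows that the outward unit conormal is a boundary force for $M$. Since $M$ has density $\frac12$ at the smooth points of $\G$, Lemma~\ref{lem:mon} shows that its tangent cones at $v$ are non-zero. By Claim~\ref{cl:cone}, the surfaces $n(M-v)$ converge as varifolds to $\Sigma_v$. Allard's interior and boundary regularity theorems~\cite{al1,al2} imply that the convergence is smooth, up to the boundary, away from the vertex.

Choose a smooth convex curve in $\Sigma_v$ which misses the vertex and agrees with $\partial\Sigma_v$ outside the unit ball. Its total curvature is $\pi-\phi_v$. Transfer it to $n(M-v)$ by means of the smooth convergence, and scale back. For $n$ large, the resulting arc lies in a half-disk neighborhood of $v$ in $M$, so it cuts off a disk. Removing these disks gives $M_n$.
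\end{proof}

Let $K_n$ be the subarc of $K$ left unchanged by this construction. Since $\G_n\subset C$, the arc $K_n$ is exposed in $\G_n$. Its hidden arc $\beta_n$ consists of a subarc of $\beta$ and the new arcs. For $n$ large, Proposition~\ref{prop:main} provides a varifold $V_n$ that spans $\G_n$, is supported in $C$, has density $\frac12$ on $\Int K_n$, and satisfies $k_n:=k(V_n)\ge1$. Choose $x_n\in\beta_n$ with $\theta_{V_n}(x_n)=k_n+\frac12$.

For $\delta>0$, let $N_\delta$ be the union of the balls of radius $\delta$ about the corners. Let $k_n(\delta)$ be the essential supremum of $\theta_{V_n}-\frac12$ on $\G_n-N_\delta$. It is a non-negative integer.

\begin{claim}\label{cl:bound}
The sequence $k_n$ is bounded, and for every small $\delta>0$ we have $k_n(\delta)=0$ when $n$ is large.
\end{claim}

\begin{proof}
In this proof $c$ denotes constants that depend only on $\G$, the number $\delta$ is small, and $n$ is large depending on $\delta$.

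Because $\beta$ is smooth and simple, the density of $\omega_x$ along $\beta$ is bounded uniformly for $x\in\beta$. Also, the new arcs shrink to the corners and their lengths tend to zero. Hence, for $x\in\beta_n-N_\delta$,
\[
\omega_x(\beta_n\cap N_\delta)\le c\delta,\qquad\omega_x(\beta_n-N_\delta)\le\kappa(\beta).
\]
If $k_n(\delta)\ge1$, we apply~\eqref{eq:dens} at such a point $x$ of density $k_n(\delta)+\frac12$ and obtain
\[
2k_n(\delta)\,(\pi-\kappa(\beta))\le\kappa(\G_n)-2\pi+c\delta k_n.
\]
By~\eqref{eq:hyp}, there is therefore a number $\lambda\in(0,1)$, depending only on $\G$, such that
\begin{equation}\label{eq:far}
k_n(\delta)\le\lambda+c\delta k_n.
\end{equation}
This inequality is trivially true when $k_n(\delta)=0$.

Since $k_n\ge1$, it follows from~\eqref{eq:far} that $k_n(\delta)<k_n$ for small $\delta$. So the density $k_n+\frac12$ is attained at some $x\in\beta_n\cap\B(v,\delta)$, where $v$ is a corner. Lemma~\ref{lem:vis} and Claim~\ref{cl:round} give
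\[
\omega_x(\beta_n\cap N_\delta)\le\pi-\phi_v+c\delta,\qquad\omega_x(\beta_n-N_\delta)\le2\pi,\qquad\omega_x(\G_n)\le3\pi.
\]
In the first inequality, the part of $\beta_n$ near a second corner contributes at most $c\delta$, since it is short and far from $x$. Applying~\eqref{eq:dens} at $x$ yields
\[
(2k_n+1)\pi\le3\pi+2k_n(\pi-\phi_v+c\delta)+4\pi k_n(\delta).
\]
Combining this with~\eqref{eq:far} gives $k_n(\phi_v-c\delta)\le3\pi$. By fixing one small $\delta$, we see that $k_n$ is bounded. Then~\eqref{eq:far} gives $k_n(\delta)<1$ for every sufficiently small $\delta$.
\end{proof}

By Claim~\ref{cl:bound}, we can pass to a subsequence and choose the points $x_n$ so that $k_n=k\ge1$ is constant and $x_n$ converges to a corner $v$. The boundary forces $f_n$ of the $V_n$ satisfy $|f_n|\le2k+1$ on $\G_n$, and $|f_n|\le1$ outside $N_\delta$ for $n$ large. Testing the first variation with the position vector shows that the masses of the $V_n$ are bounded. By Allard's compactness theorem, a further subsequence converges to an integer rectifiable varifold $V$ supported in $C$. The bounds on $f_n$ show that $V$ has a boundary force $f$ along $\G$ with $|f|\le1$. Thus Claim~\ref{cl:cone} applies to $V$.

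Fix a small $r>0$, and apply~\eqref{eq:mon} to $V_n$ at $x_n$, letting $\sigma\to0$. By item~1 of Lemma~\ref{lem:vis}, for $n$ large,
\[
(2k+1)\pi\le\frac{2\|V_n\|(\B(x_n,r))}{r^2}+(2k+1)\,\kappa\big(\G_n\cap\B(v,2r)\big).
\]
Let $n\to\infty$ and then $r\to0$. Claims~\ref{cl:cone} and~\ref{cl:round} give
\[
(2k+1)\pi\le\phi_v+(2k+1)(\pi-\phi_v).
\]
This says that $2k\phi_v\le0$, which is impossible. Hence $M$ is a disk, and Theorem~\ref{thm:corner} is proved.

For Corollary~\ref{cor:chord}, take $\eta$ to be the outward unit normal of the convex body and $\beta$ to be the chord. The chord is transverse to the boundary of the body, so both corners have angles in $(0,\pi)$. Since $\kappa(\beta)=0$, Theorem~\ref{thm:corner} applies.

\begin{remark}\label{rem:ex}
Take a regular analytic arc on the unit sphere which joins the south pole to the north pole, along whose interior $x_3$ has positive derivative, and which winds many times around the $x_3$-axis. Close it with the diameter joining the poles. The interior of this diameter lies in the interior of the convex hull. If the arc is longer than $4\pi$, then the total curvature exceeds $4\pi$.

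Now stretch the $x_3$-coordinate by a factor $t\ge1$. The total curvature is $2\pi$ times the average number of local maxima of the height functions~\cite{mi}. This number is bounded independently of $t$, and in each non-horizontal direction it equals one for $t$ large. So the total curvature tends to $2\pi$ as $t\to\infty$, and it takes every value in $(2\pi,4\pi)$ along the way.
\end{remark}

\section{Appendix.}

Here we prove Proposition~\ref{prop:var}. We use the following published results.
\begin{itemize}
\item (Allard~\cite[Section~3]{al2}.) Let $V$ be a rectifiable $2$-varifold of finite mass that is stationary away from a smooth Jordan curve $\G$. Then $\delta V$ vanishes on vector fields tangent to $\G$. The ratios $\|V\|(\B(x,r))/r^2$ are uniformly bounded for $x\in\G$, and they have limits as $r\to0$.
\item (Allard~\cite{al1,al2}.) If $V$ also has integer multiplicities, then it is a smooth surface of multiplicity one near each point of $\R^3-\G$ of density $1$. Near each point of $\G$ of density $\frac12$, it is such a surface with boundary $\G$.
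\item (White~\cite{wh}.) Suppose that integer rectifiable varifolds converge with locally bounded first variation, and that the boundaries of their flat chains modulo $2$ converge. Then these chains converge to the chain of the limit varifold.
\end{itemize}

\noindent{\it Item 1.} Let $d$ be the distance to $\G$. Define
\[
\chi_r(t)=\frac{4}{\pi r^2}\int_t^r\sqrt{r^2-s^2}\,ds\quad\text{for }0\le t\le r,
\]
and $\chi_r(t)=0$ for $t\ge r$. Note that $\chi_r(0)=1$. For a smooth vector field $\xi$, the field $(1-\chi_r(d))\xi$ is Lipschitz and vanishes on $\G$. Since $\|V\|(\G)=0$, a cut-off argument shows that its tangential divergence has integral zero. Hence, as $r\to0$,
\[
|\delta V(\xi)|\le\frac{4}{\pi r^2}\int_{\{d<r\}}|\xi|\sqrt{r^2-d^2}\;d\|V\|+o(1).
\]
If $d(y)<r$, then the length of $\G\cap\B(y,r)$ is $2\sqrt{r^2-d(y)^2}\,(1+O(r))$. Fubini's theorem and dominated convergence now give
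\[
|\delta V(\xi)|\le\lim_{r\to0}\int_\G\frac{2}{\pi r^2}\int_{\B(x,r)}|\xi|\,d\|V\|\,ds(x)=\int_\G2\theta_V|\xi|\,ds.
\]
So $\delta V$ is represented by a field $f$ along $\G$ with $|f|\le2\theta_V$. This field is normal to $\G$ by the first result quoted above.

\medskip
\noindent{\it Item 2.} By item~1 and Lemma~\ref{lem:mon}, the blow-ups of $V$ at any $x\in\G$ subconverge to integer rectifiable cones $\mathbf C$. These are stationary away from the tangent line $L$ of $\G$, and their boundary force is normal to $L$. By White's theorem, the boundary of $\mathbf C$ modulo $2$ is $L$.

Almost every $x\in\G$ is a point of approximate continuity of $\theta_V|_\G$. At such a point, \eqref{eq:mon} shows that $\mathbf C$ has density at least $\theta_V(x)$ at every point of $L$. Its density at infinity is $\theta_V(x)$, and the boundary term in~\eqref{eq:mon} vanishes for centers on $L$. So $\mathbf C$ is a cone about every point of $L$, and hence it is invariant under translations along $L$. It is therefore a union of $2\theta_V(x)$ half-planes bounded by $L$, counted with multiplicity. This number is odd because the boundary modulo $2$ is $L$.

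\medskip
\noindent{\it Item 3.} By item~1 we have $|f|\le1$. Lemmas~\ref{lem:vis} and~\ref{lem:mon} then give
\[
\frac{\|V\|(\B(x,\sigma))}{\pi\sigma^2}\le\frac{\kappa(\G)}{2\pi}<2\quad\text{for all }x\text{ and }\sigma,\qquad\theta_V<\frac32\ \text{ on }\G.
\]
The first bound passes to tangent cones and to their tangent cones.

Let $\mathbf C$ be a tangent cone of $V$ at a point $x$ of its support. Take a point of $\mathbf C$ other than the vertex, and not on $L$ if $x\in\G$. A tangent cone of $\mathbf C$ at this point is a stationary union of half-planes with a common edge. Their number is even by White's theorem, and it is less than four by the area bound. So this tangent cone is a plane of multiplicity one, and $\mathbf C$ is smooth at the chosen point.

If $x\notin\G$, it follows that the link of $\mathbf C$ is a single great circle, and $\theta_V(x)=1$. If $x\in\G$, the link consists of great circles and of an odd number of half great circles ending on $L$. Its length is less than $3\pi$, so it is a single half circle, and $\theta_V(x)=\frac12$. Allard's regularity theorems now complete the proof. \qed

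\end{document}
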